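\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Mi}{M^{\mathrm{int}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Determination of a time-dependent potential from local data]{Stable determination of a time-dependent potential for wave equations from an arbitrarily small part of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a time-dependent potential $q$ in the equation $\partial_t^2u-\Delta_gu+q(t,x)u=0$ when most of the boundary is inaccessible and reflects the waves. In a strictly convex domain or manifold, we prove that the final states produced by initial velocities and by Dirichlet data on one arbitrary open part of the boundary determine a smooth potential, with H\"older stability. In any smooth bounded domain of $\R^n$, an arbitrary neighborhood of a suitable finite set of boundary points suffices. The potential is neither analytic in time nor known near the boundary. In the convex case we also prove that no lateral data are needed if the experiment is shorter than the diameter, and that this threshold is sharp among manifolds. The main tool is an inequality for the boost energy between an incident and a reflected wave front.
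\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq2$ with smooth boundary, for instance the closure of a smooth bounded domain of $\R^n$. Let $d$ be its intrinsic distance. For $T>0$ we put $Q=(0,T)\times M$ and consider
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
\partial_t^2u-\Delta_gu+q(t,x)u=0&\text{in }Q,\\
u(0,\cdot)=v_0,\quad \partial_tu(0,\cdot)=v_1&\text{in }M,\\
u=f&\text{on }(0,T)\times\partial M.
\end{array}\right.
\end{equation}
All functions are real valued. We fix an open set $\Gamma\subset\partial M$ and only allow inputs $f$ that vanish outside $(0,T)\times\Gamma$. The rest of the boundary is inaccessible: it reflects the waves, and nothing is emitted or measured there. The problem is to recover $q$.

Since waves travel at finite speed, recovery on all of $Q$ requires some input at $t=0$ and some observation at $t=T$. The question is how much of the lateral boundary is needed. For Euclidean domains, Kian \cite{Ki} proved uniqueness with inputs on roughly one half of the boundary and Neumann measurements on the other half. These two sets cover $\partial M$, so no part of the boundary is inaccessible in that result. We show that an arbitrarily small set $\Gamma$ suffices, without any Neumann measurement, and that for short experiments in a convex domain $\Gamma$ may be empty.

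\subsection{Physical and mathematical interest}
The problem models a cavity filled with a medium that changes in time, and whose walls can be reached only through a few small windows. Time-dependent potentials also arise when a semilinear wave equation is linearized about a non-stationary solution.

For coefficients that are independent of $t$, or analytic in $t$, local data are handled by Tataru's unique continuation theorem \cite{T}; see \cite{E,KKL}. That theorem fails for smooth time-dependent potentials \cite{Al}. The usual substitute is geometric optics. However, solutions vanishing on the inaccessible boundary are reflected there, and close to the wall the reflected wave is as large as the incident one. A curved wall cannot in general be removed by a symmetry, as is done for planes and spheres in the elliptic problem \cite{I2}. The recovery of $q$ near the wall is therefore the main difficulty.

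\subsection{Existing papers}
With full data, uniqueness for time-dependent potentials goes back to Stefanov \cite{St}, Ramm and Sj\"ostrand \cite{RSj} and Isakov \cite{I}, and logarithmic stability was proved in \cite{BA}. For the partial data of \cite{Ki}, a double logarithmic estimate was obtained in \cite{Ki2}. Extensions to manifolds that rely on the injectivity of a ray transform are given in \cite{FIKO,KO,LSY}. Measurements on an arbitrary part of the boundary were considered in \cite{BF}, for potentials known near the boundary. The Lorentzian problem with full data was solved under curvature bounds in \cite{AFO}.

The work closest to ours in method is that of Krishnan, Rakesh and Senapati \cite{KRS1,KRS2}, which builds on \cite{BK,RSa}. They use a family of delayed singular waves, apply a weighted estimate behind each wave front, and integrate over the delay. Oksanen, Rakesh and Salo \cite{ORS} developed this approach to recover Lorentzian metrics near the Minkowski metric. Filippas and Oksanen \cite{FO} used it to prove Lipschitz stability for compactly supported potentials in regions foliated by null cones. These papers have no inaccessible reflecting boundary. Our argument at interior points, including Lemma \ref{future}, is a localized form of theirs. The new analytic step is the treatment of points on the wall, in Lemma \ref{wedge} and Proposition \ref{local}.

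\subsection{Main results}
A \emph{line of sight} from $y\in M$ to $x\in M\setminus\{y\}$ is a unit speed geodesic $\gamma:[0,\ell]\to M$ with the following properties: it is the only shortest path in $M$ from $y$ to $x$, it has no pair of conjugate points, it lies in the interior $\Mi$ on $(0,\ell)$, and it is transversal to $\partial M$ at any endpoint on $\partial M$. We then say that $y$ \emph{sees} $x$. In a Euclidean domain, a line of sight is a segment that meets the boundary at most at its ends, and transversally. We say that $\Gamma$ \emph{sees} $M$ if each point of $M$ is seen from some point of $\Gamma$. The following examples are verified in the appendix.

\begin{prop}\label{ex}
\emph{(i)} If $\partial M$ is strictly convex, each point of $M$ is seen from almost every point of $\partial M$. In particular, every nonempty open $\Gamma$ sees $M$.

\emph{(ii)} If $M\subset\R^n$ is convex, every $\Gamma$ that is not contained in a hyperplane sees $M$.

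\emph{(iii)} For every $M\subset\R^n$ there is a finite subset of $\partial M$ such that every $\Gamma$ containing it sees $M$.
\end{prop}

In (i), the manifold may have conjugate points and trapped geodesics. For $q\in L^\infty(Q)$, problem \eqref{ibvp} defines a bounded operator
\[
\mathcal B_q:\ L^2((0,T)\times\Gamma)\times H^1_0(M)\times L^2(M)\to L^2(M)\times H^{-1}(M),\qquad (f,v_0,v_1)\mapsto(u,\partial_tu)_{|t=T}.
\]
Let $B_q$ be its restriction to $v_0=0$, and let $S_q$ be its restriction to $f=0$.

\begin{Thm}\label{t1}
Assume that $\Gamma$ sees $M$, and let $T>0$ be arbitrary.

\emph{(i)} If $q_1\in L^\infty(Q)$, $q_2\in\mathcal C^\infty(\overline Q)$ and $B_{q_1}=B_{q_2}$, then $q_1=q_2$ in $Q$.

\emph{(ii)} Let $\mathcal M$ be a bounded subset of $\mathcal C^\infty(\overline Q)$ and let $0<t_*<T$. There are $C,\theta>0$ such that, for all $q_1,q_2\in\mathcal M$,
\begin{equation}\label{stab}
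\norm{q_1-q_2}_{L^\infty((t_*,T)\times M)}\leq C\norm{B_{q_1}-B_{q_2}}^\theta,\qquad
\norm{q_1-q_2}_{L^\infty(Q)}\leq C\norm{\mathcal B_{q_1}-\mathcal B_{q_2}}^\theta.
\end{equation}
\end{Thm}

If the medium returns to a known stationary state, the final observation can be replaced by measurements on a second arbitrary part of the boundary, which may be equal to $\Gamma$ or disjoint from it.

\begin{Thm}\label{t2}
Assume that $\partial M$ is strictly convex. Let $\Gamma,\Gamma'\subset\partial M$ be nonempty open sets and let $T'>T+2\max_{x\in M}d(x,\Gamma')$. Let $q_1\in L^\infty(Q)$ and $q_2\in\mathcal C^\infty(\overline Q)$ be extended to $t>T$ by the same time-independent function $q_0\in\mathcal C^\infty(M)$. Suppose that, for every $f\in\mathcal C_0^\infty((0,T)\times\Gamma)$, the corresponding solutions with zero initial data satisfy
\[
\partial_\nu u_1=\partial_\nu u_2\quad\text{on }(T,T')\times\Gamma'.
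\]
Then $q_1=q_2$ on $\{(t,x)\in Q:\ t>d(x,\Gamma)\}$.
\end{Thm}

Here $\nu$ is the outward unit normal. The set in the conclusion is optimal, since the solutions vanish for $t<d(x,\Gamma)$. The last result uses no lateral data at all.

\begin{Thm}\label{t3}
Assume that $\partial M$ is empty or has nonnegative second fundamental form, and that $T<\diam M$. If $q_1\in L^\infty(Q)$, $q_2\in\mathcal C^\infty(\overline Q)$ and $S_{q_1}=S_{q_2}$, then $q_1=q_2$. On the sphere $\mathbb S^3$ and on its hemisphere, this fails for every $T>\diam M$.
\end{Thm}

We point out the limits of these results. Unlike \cite{Ki}, we need a smooth boundary and one smooth potential, and we observe $\partial_tu(T,\cdot)$ as well as $u(T,\cdot)$. Thus Theorem \ref{t1} does not formally contain the theorem of \cite{Ki}. We also do not decide whether uniqueness holds in a non-convex domain when some points are hidden from $\Gamma$.

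The idea of the proofs is the following. We take a latest point of $\supp(q_1-q_2)$ and send delayed wave fronts to it along a line of sight. If this point is on the wall, each front is reflected, and the two fronts bound a wedge in space-time. In the flat model the wedge is $\{|t|<x_n\}$, which is invariant under the Lorentz boost $x_n\partial_t+t\partial_{x_n}$. The flux of the classical boost energy through a face of the wedge involves only the derivative along the light rays of that face. For the scattered wave this derivative is essentially $q_1-q_2$, on both faces. The two fluxes nearly cancel, but a given point meets the reflected front at a smaller delay than the incident one. An exponential weight in the delay turns this difference into a coercive estimate.

\subsection{Outline}
Section 2 recalls facts on the direct problem. In Section 3 we construct progressing waves that vanish on the inaccessible boundary. Section 4 contains the weighted energy estimates, and Section 5 derives from them a local estimate for the potential. The theorems are proved in Section 6. The appendix deals with lines of sight.

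\section{Preliminary results}

We write $\Box=\partial_t^2-\Delta_g$ and $P_j=\Box+q_j$, where $q_j\in L^\infty(\R\times M)$. The causal future and past of a point are
\[
J^\pm(t,x)=\{(s,y)\in\R\times M:\ \pm(s-t)\geq d(x,y)\},
\]
and those of a set are defined by taking unions. We use the following standard facts, for which we refer to \cite{KKL,LLT}.

For a source $h$ that is locally $L^2$ and vanishes for $\pm t\ll0$, there is a unique solution $G_j^\pm h$ of $P_ju=h$ that vanishes for $\pm t\ll0$ and belongs to the energy class $\mathcal C(\R;H^1_0(M))\cap\mathcal C^1(\R;L^2(M))$. It satisfies
\begin{equation}\label{speed}
\supp G_j^\pm h\subset J^\pm(\supp h).
\end{equation}
If $q_j$ and $h$ are smooth, then $G_j^\pm h$ is smooth up to the boundary, and it is jointly smooth in any parameter on which $h$ depends smoothly. The same holds for $G_j^+h$ in $\{t\geq0\}$ if $h$ vanishes for $t<0$, is smooth for $t\geq0$, and vanishes near $\{0\}\times\partial M$.

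For weaker data, solutions are defined by transposition. On a bounded time interval containing $t_1$ they satisfy
\begin{equation}\label{weak}
\sup_t\norm{(u,\partial_tu)(t)}_{L^2\times H^{-1}}\leq C\left(\norm{(u,\partial_tu)(t_1)}_{L^2\times H^{-1}}+\norm{P_ju}_{L^2_tH^{-1}_x}+\norm{f}_{L^2}\right),
\end{equation}
where $f$ is the Dirichlet value and $C$ depends on $q_j$ only through a bound for $\norm{q_j}_{L^\infty}$. In particular, $\mathcal B_q$ is bounded.

\section{Progressing waves vanishing on parts of the boundary}

We embed $M$ in a closed Riemannian manifold $N$ of the same dimension and assume that $q_2\in\mathcal C_0^\infty(\R\times N)$. In Sections 3--5 we fix $p=(t_0,x_0)\in\R\times M$ and a line of sight $\gamma:[0,\ell]\to M$ from a point $y$ to $x_0$. We extend $\gamma$ slightly as a geodesic of $N$, and we set $\hat\gamma(s)=(t_0-\ell+s,\gamma(s))$.

Since $\gamma$ is injective and has no conjugate points, polar normal coordinates centered at a point of the extension just before $y$ are valid in a thin tube $O\subset N$ around $\gamma([0,\ell])$. They provide $r,A\in\mathcal C^\infty(\overline O)$ with
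\[
|\nabla r|=1,\qquad r(\gamma(s))=t_0-\ell+s,\qquad A>0,\qquad \dv_g(A^2\nabla r)=0.
\]
If $x_0\in\partial M$, then $\partial_\nu r(x_0)>0$. The method of characteristics gives smooth functions $\tilde r$ and $\tilde A>0$ near $x_0$ such that
\[
|\nabla\tilde r|=1,\quad\dv_g(\tilde A^2\nabla\tilde r)=0,\qquad\text{and}\qquad \tilde r=r,\quad\partial_\nu\tilde r=-\partial_\nu r,\quad\tilde A=A\quad\text{on }\partial M.
\]
We set
\[
a=t-r,\qquad b=t-\tilde r,\qquad L=\partial_t+\nabla r,\qquad\tilde L=\partial_t+\nabla\tilde r,\qquad\rho=a-b=\tilde r-r.
\]
Then $a(p)=b(p)=0$. Near $x_0$, the function $\rho$ is a defining function of $\partial M$, positive in $\Mi$, and
\begin{equation}\label{kappa}
La=\tilde Lb=0,\qquad \kappa:=Lb=\tilde La=1-g(\nabla r,\nabla\tilde r)\geq c>0.
\end{equation}
If $x_0\in\Mi$, we agree that $\rho=1$ and that all terms containing $b$ or a tilde are omitted.

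\begin{prop}\label{waves}
Assume either \emph{(a)} $y\in\Mi$, or \emph{(b)} $y\in\Gamma$ and $t_0>0$. Then there are a neighborhood $\mathcal U$ of $p$ in $\R\times M$, an interval $I=[-\tau_0,\tau_0]$ and functions $U_\tau\in L^2_{\mathrm{loc}}(\R\times M)$, $\tau\in I$, with the following properties.

\emph{1)} On $I\times\mathcal U$ we have
\begin{equation}\label{form}
U_\tau=(a-\tau)_+\,\mathcal A-(b-\tau)_+\,\tilde{\mathcal A},
\end{equation}
where $\mathcal A,\tilde{\mathcal A}$ are smooth in $(\tau,t,x)$, $\mathcal A=A$ for $\tau=a$, $\tilde{\mathcal A}=\tilde A$ for $\tau=b$, and $\mathcal A=\tilde{\mathcal A}$ for $x\in\partial M$.

\emph{2)} If $p'\in\mathcal U$ and $a(p')<\tau$, then $J^-(p')\cap\supp U_\tau=\emptyset$.

\emph{3)} In case \emph{(a)}, $U_\tau=G_2^+h_\tau$, where $h_\tau$ is bounded and supported in any neighborhood of $\hat\gamma(0)$ prescribed in advance. In case \emph{(b)}, $U_\tau$ solves \eqref{ibvp} with $q=q_2$, $v_0=0$ and some $f\in L^2((0,T)\times\Gamma)$, $v_1\in L^2(M)$. Moreover, $v_1=0$ if $t_0>\ell$.

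The sets $\mathcal U$, $I$ and the bounds on all these functions are uniform in $\tau$, and in $q_2$ ranging over a bounded subset of $\mathcal C_0^\infty(\R\times N)$.
\end{prop}

\begin{proof}
\emph{Step 1: causality.} In case (a), let $M'=M$. In case (b), let $M'\supset M$ be a smooth domain of $N$ obtained by pushing $\Gamma$ outward in a small neighborhood of $y$. Thus $y$ is interior to $M'$, $\partial M\setminus\Gamma\subset\partial M'$, and $M'=M$ near $x_0$. In this proof $d$, $J^\pm$ and $G_2^+$ refer to $M'$, and at the end we restrict $U_\tau$ to $\R\times M$.

We can choose $M'$ and a neighborhood $O'\Subset O$ of $\gamma([0,\ell])$ so that the following holds: if $x\in\overline{O'}\cap M'$ and $x'\in M$ is close to $x_0$, every path in $M'$ from $x$ to $x'$ of length at most $r(x')-r(x)$ stays in $O$. Indeed, otherwise we let $M'$ shrink to $M$, $O'$ to $\gamma([0,\ell])$ and $x'$ to $x_0$. The Arzel\`a--Ascoli theorem then gives a path in $M$ from some $\gamma(s)$ to $x_0$, of length at most $\ell-s$, that leaves $O$. This contradicts the uniqueness of the shortest path $\gamma$.

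Since $|\nabla r|=1$ in $O$, it follows that $d(x,x')\geq r(x')-r(x)$. For $x'=x_0$, equality forces $x=\gamma(s)$ for some $s\leq\ell$. Put
\[
E_\tau=\{(t,x):\ x\in\overline{O'}\cap M',\ a(t,x)\geq\tau\}.
\]
We have shown that
\begin{equation}\label{sep}
E_\tau\cap J^-(p')=\emptyset\quad\text{if $p'$ is close to $p$ and }a(p')<\tau,
\end{equation}
and that the compact set $E=E_0\cap J^-(p)$ consists of points $\hat\gamma(s)$, $s\leq\ell$. By compactness, any given neighborhood of $E$ contains $E_\tau\cap J^-(\overline{\mathcal U})$ for all $\tau\in I$, once $\mathcal U$ and $I$ are small.

\emph{Step 2: approximate solutions.} We use the classical progressing wave expansion \cite{Fr}. Let $A_0=A$, and solve $2LA_k+(\Delta_gr)A_k=-P_2A_{k-1}$ in $\R\times O$ for $k\geq1$. Take $\psi\in\mathcal C_0^\infty(\R)$ equal to $1$ near $0$. By Borel's construction, if $\lambda_k\to\infty$ fast enough, the function
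\[
V_\tau=\sum_{k\geq0}A_k\frac{(a-\tau)_+^{k+1}}{(k+1)!}\,\psi(\lambda_k(a-\tau))
\]
is $(a-\tau)_+$ times a smooth function, and $P_2V_\tau$ is smooth in $(\tau,t,x)$. Near $x_0$ we define $\tilde V_\tau$ in the same way from $b$, using amplitudes equal to $A_k$ on $\R\times\partial M$ and the same $\lambda_k$. Then $\tilde V_\tau=V_\tau$ on the boundary.

Let $s_0=\ell-t_0$ if we are in case (b) with $t_0\leq\ell$, and let $s_0=0$ otherwise. Let $\tilde\zeta(x)$ be a cutoff with small support, equal to $1$ near $x_0$. Let $\zeta\in\mathcal C_0^\infty(O')$ be equal to $1$ near $\gamma([s_0,\ell])$, with support so close to this arc that $\tilde\zeta=1$ on $\supp\zeta\cap\partial M'$. Set
\[
V^0_\tau=\zeta\,(V_\tau-\tilde\zeta\,\tilde V_\tau).
\]
This function is in the energy class of $M'$, and $P_2V_\tau^0$ is bounded. It is supported in $E_\tau$ because $b\leq a$. Since $b<0$ at $\hat\gamma(s)$ for $s<\ell$, the function $P_2V^0_\tau$ is smooth in $(\tau,t,x)$ near $\{0\}\times E$, except at the points $\hat\gamma(s)$ with $\gamma(s)\in\supp d\zeta$. These exceptional points have $s<s_0$, and they are as close to $\hat\gamma(s_0)$ as we wish.

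\emph{Step 3: exact solutions.} In case (a), and in case (b) with $t_0>\ell$, let $\eta(t,x)$ be a cutoff equal to $1$ near the exceptional points. In case (a) we take it supported in the prescribed neighborhood, and in case (b) in $(0,\infty)\times(M'\setminus M)$. We put
\[
h_\tau=\eta P_2V^0_\tau,\qquad k_\tau=(1-\eta)P_2V^0_\tau,\qquad U_\tau=G_2^+h_\tau=V^0_\tau-G_2^+k_\tau.
\]

In the remaining case, $\hat\gamma(s_0)$ lies on $\{t=0\}$, over an interior point of $M'$. Near it we construct a third expansion $V^*_\tau$ with phase $a^*=-t-r$, with amplitudes equal to $A_k$ at $t=0$, and again with common $\lambda_k$. If $\supp\zeta$ is thin and $\tau$ is small, the set $\{t\geq0,\ x\in\supp\zeta,\ a^*\geq\tau\}$ lies in a small neighborhood of $\hat\gamma(s_0)$. Hence $V^1_\tau=V^0_\tau-\zeta V^*_\tau$ is defined for all $t\geq0$, and it equals $V^0_\tau$ near $p$. It vanishes at $t=0$, and it is supported in $E_\tau$ because $a^*\leq a$ for $t\geq0$. We put $k_\tau=P_2V^1_\tau$ and $U_\tau=V^1_\tau-G_2^+k_\tau$ for $t\geq0$, and we extend both by zero to $t<0$.

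Property 3) now holds in all cases. Property 2) follows from \eqref{sep}, since $\supp U_\tau\subset J^+(E_\tau)$. Finally, $k_\tau$ is supported in $E_\tau$ and is smooth near $\{0\}\times E$ (within $\{t\geq0\}$ in the last case). By Step 1, for small $\mathcal U$ and $I$, cutting $k_\tau$ off outside a small neighborhood of $E$ does not change $G_2^+k_\tau$ on $\mathcal U$. Therefore $G_2^+k_\tau$ is smooth on $I\times\mathcal U$. It vanishes on the boundary and for $a<\tau$, so it can be absorbed in the first term of \eqref{form}. This gives 1). Every step is uniform for $q_2$ in a bounded set.
\end{proof}

\section{Weighted energy estimates}

For $\eps>0$ we define
\[
Q_0=\{|t-t_0|<\eps,\ d(x,x_0)<4\eps\},\qquad Q_1=\{|t-t_0|<\eps,\ d(x,x_0)<\eps\},
\]
as subsets of $\R\times M$. We fix $\eps$ so small that $\overline{Q_0}\subset\mathcal U$, that $|a|,|b|<\tau_0/2$ on $Q_0$, and that the phases and amplitudes are defined, with the properties stated above, for $d(x,x_0)\leq7\eps$. Let $\mathcal D$ be the space of smooth functions on $\overline{Q_0}$ that vanish near $\{t=t_0+\eps\}$ and near $\{d(x,x_0)=4\eps\}$. We fix a smooth function $\chi$ on $\overline{Q_0}$ with
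\begin{equation}\label{chi}
\chi\geq0,\qquad\partial_t\chi\geq|\nabla\chi|,\qquad\chi=0\ \text{near }\{t=t_0-\eps\},
\end{equation}
and we use the weight $\mu=e^{\lambda t}\chi$. All integrals in Sections 4 and 5 are over subsets of $Q_0$. The fronts $\{a=\tau\}$ and $\{b=\tau\}$ are graphs over $M$ and carry the measure $dV_g(x)$. Integrating over a front and then over $\tau\in I$ therefore gives the integral over $Q_0$. Constants are independent of $\tau$, and they depend on $q_1$ only through a bound for $\norm{q_1}_{L^\infty}$.

Let $\langle\cdot,\cdot\rangle=dt^2-g$, with connection $D$ and divergence $\dv$. The gradient of $v$ is $Dv=(\partial_tv)\partial_t-\nabla v$. Thus $\dv Dv=\Box v$, $Da=L$, $Db=\tilde L$, and
\begin{equation}\label{transp}
\dv(A^2L)=\dv(\tilde A^2\tilde L)=0.
\end{equation}
For a vector field $Y$ we use the energy current
\[
J[v,Y]=(Yv)Dv-\tfrac12\langle Dv,Dv\rangle Y,
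\]
which acts on functions as a vector field. Recall that $J[v,Y]\phi\geq0$ when $Y$ and $D\phi$ are both future-directed causal or zero. By \eqref{chi}, this applies to $\phi=\chi$. We also set
\[
e[v]=|\nabla v+(\partial_tv)\nabla r|^2\geq|Lv|^2,\qquad\tilde e[v]=|\nabla v+(\partial_tv)\nabla\tilde r|^2\geq|\tilde Lv|^2.
\]
A direct computation gives $2J[v,L]t=2J[v,\partial_t]a=e[v]$, and similarly for $\tilde L$, $b$ and $\tilde e$.

\begin{lem}\label{future}
For $\lambda$ large, every $z\in\mathcal D$ vanishing on $\R\times\partial M$ satisfies
\[
\int_{a=\tau}\mu\,(|Lz|^2+z^2)\leq C\int_{a>\tau}\mu|P_1z|^2,\qquad
\int_{b=\tau}\mu\,(|\tilde Lz|^2+z^2)\leq C\int_{b>\tau}\mu|P_1z|^2.
\]
\end{lem}

\begin{proof}
Let $J=J[z,\partial_t]+\frac12z^2\partial_t$. Then $\dv J=(\Box z+z)\partial_tz$, $2Jt=|\partial_tz|^2+|\nabla z|^2+z^2$ and $J\chi\geq0$. There is no flux through $\R\times\partial M$. Hence
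\[
\frac12\int_{a=\tau}\mu\,(e[z]+z^2)=-\int_{a>\tau}\dv(\mu J)\leq\int_{a>\tau}\mu\left(|P_1z|^2+(C-\lambda)Jt\right).
\]
The second estimate is proved in the same way.
\end{proof}

The next estimate is the key to the paper. It is essential that the first term on its right-hand side has coefficient exactly one and contains no derivative other than $\tilde L$.

\begin{lem}\label{wedge}
Let $x_0\in\partial M$ and $\mathcal W_\tau=\{b<\tau<a\}$. For $\lambda$ large, every $z\in\mathcal D$ satisfies
\begin{equation}\label{boost}
\int_{a=\tau}\mu\rho A^2\left|L(z/A)\right|^2\leq\int_{b=\tau}\mu\rho\tilde A^2\bigl|\tilde L(z/\tilde A)\bigr|^2+C\int_{\mathcal W_\tau}\mu\rho|P_1z|^2.
\end{equation}
\end{lem}

\begin{proof}
Put $\alpha=a-\tau$ and $\beta=\tau-b$. Then $\mathcal W_\tau=\{\alpha>0,\ \beta>0\}$ and $\alpha+\beta=\rho$. The closure of $\mathcal W_\tau$ meets $\R\times\partial M$ only along the edge $\alpha=\beta=0$. Since $A=\tilde A$ on $\partial M$, the function
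\[
m=A+\alpha\frac{\tilde A-A}{\rho}=\tilde A-\beta\frac{\tilde A-A}{\rho}
\]
is smooth. On $\mathcal W_\tau$ it is a convex combination of $A$ and $\tilde A$, so it is bounded below. We set
\[
v=z/m,\qquad Y=\beta L+\alpha\tilde L=\beta D\alpha-\alpha D\beta,\qquad J=J[v,Y],\qquad\mathcal E=\beta e[v]+\alpha\tilde e[v].
\]
On $\mathcal W_\tau$, the field $Y$ is future-directed causal, $2Jt=\mathcal E$ and $|Yv|^2\leq\rho\,\mathcal E$. We have the identity
\begin{equation}\label{id}
\dv(m^2J)=(Yv)\dv(m^2Dv)+m^2\langle D_{Dv}Y,Dv\rangle-\tfrac12\langle Dv,Dv\rangle\dv(m^2Y).
\end{equation}
We estimate its three terms on $\mathcal W_\tau$, with constants independent of $\lambda$.

Since $\dv(m^2Dv)=m\Box z-z\Box m$, the first term is bounded by $C(\mathcal E+\rho|P_1z|^2+v^2)$.

In the second term, the contributions containing first derivatives of both $\alpha$ and $\beta$ cancel. What remains is
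\[
\langle D_{Dv}Y,Dv\rangle=-\beta\,\nabla^2r(\nabla v,\nabla v)-\alpha\,\nabla^2\tilde r(\nabla v,\nabla v).
\]
The eikonal equation gives $\nabla^2r(\nabla r,\cdot)=0$, so $|\nabla^2r(\nabla v,\nabla v)|\leq Ce[v]$. The same holds with tildes. Thus the second term is bounded by $C\mathcal E$.

For the third term, \eqref{kappa} gives $L\beta+\tilde L\alpha=0$. Together with \eqref{transp} this yields
\[
\dv(m^2Y)=\beta\dv\bigl((m^2-A^2)L\bigr)+\alpha\dv\bigl((m^2-\tilde A^2)\tilde L\bigr).
\]
Here $m^2-A^2$ is a smooth multiple of $\alpha$, and $L\alpha=0$. Likewise $m^2-\tilde A^2$ is a smooth multiple of $\beta$, and $\tilde L\beta=0$. Hence $|\dv(m^2Y)|\leq C\alpha\beta$. Since $|\nabla r-\nabla\tilde r|^2=2\kappa\geq2c$, we have $|\partial_tv|^2+|\nabla v|^2\leq C(e[v]+\tilde e[v])$. So the third term is also bounded by $C\mathcal E$.

Using $J\chi\geq0$, we conclude that for some $c_0>0$
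\begin{equation}\label{bulk}
\dv(\mu m^2J)\geq\mu\left((c_0\lambda-C)\mathcal E-C\rho|P_1z|^2-Cv^2\right).
\end{equation}
The last term is controlled by a Hardy inequality. The field $\mu\alpha v^2\tilde A^2\tilde L$ vanishes on $\{\alpha=0\}$ and is tangent to $\{\beta=0\}$, so its divergence has integral zero over $\mathcal W_\tau$. By \eqref{transp} and $\tilde L\mu\geq0$, this gives
\[
\int_{\mathcal W_\tau}\mu\kappa\tilde A^2v^2\leq2\int_{\mathcal W_\tau}\mu\tilde A^2\alpha|v||\tilde Lv|,\qquad\text{hence}\qquad\int_{\mathcal W_\tau}\mu v^2\leq C\int_{\mathcal W_\tau}\mu\,\mathcal E.
\]
For large $\lambda$, the integral of \eqref{bulk} over $\mathcal W_\tau$ is therefore at least $-C\int_{\mathcal W_\tau}\mu\rho|P_1z|^2$.

Finally, $Y\alpha=\kappa\alpha$ and $Y\beta=-\kappa\beta$. Thus $J\alpha=\rho|Lv|^2$ on $\{\alpha=0\}$, and $J\beta=-\rho|\tilde Lv|^2$ on $\{\beta=0\}$. The divergence theorem gives
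\[
\int_{\mathcal W_\tau}\dv(\mu m^2J)=\int_{b=\tau}\mu\rho\,m^2|\tilde Lv|^2-\int_{a=\tau}\mu\rho\,m^2|Lv|^2.
\]
On $\{a=\tau\}$ we have $m=A$ and $L$ is tangent. On $\{b=\tau\}$ we have $m=\tilde A$ and $\tilde L$ is tangent. This proves \eqref{boost}.
\end{proof}

From now on $\lambda$ is fixed so that both lemmas hold.

\section{Local estimate of the potential}

We now show that a function $F$ is controlled by the values, ahead of the front, of the backward solutions with sources $FU_\tau$. Let
\[
\mathcal P=\{(\tau,t,x)\in I\times\supp\chi:\ a(t,x)<\tau\}.
\]

\begin{prop}\label{local}
Let $F\in L^2(Q_1)$, extended by zero, and let $Z_\tau=G_1^-(FU_\tau)$. Then, for all $\varphi\in\mathcal C^\infty(\overline{Q_0})$,
\begin{equation}\label{loc}
\int_{Q_0}\chi\rho^2F^2\leq C\norm{F-\varphi}^2_{L^2(Q_0)}+C\norm{\varphi}_{H^2(Q_0)}\norm{F}_{L^2(Q_1)}^{3/4}\norm{Z}_{L^2(\mathcal P)}^{1/4}.
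\end{equation}
\end{prop}

\begin{proof}
Both sides are continuous in $F\in L^2(Q_1)$. We may therefore assume that $F$ is smooth, with compact support in $Q_1\cap(\R\times\Mi)$. In Steps 1--3 we assume that $x_0\in\partial M$.

\emph{Step 1: the jumps across the fronts.} By \eqref{form},
\[
\partial_\tau^2U_\tau=A\,\delta(a-\tau)-\tilde A\,\delta(b-\tau)+R_\tau,
\]
where $R_\tau$ is bounded and vanishes for $a<\tau$. For $b>\tau$ it equals $\partial_\tau^2[(a-\tau)\mathcal A-(b-\tau)\tilde{\mathcal A}]$, which is smooth and vanishes on the boundary. Hence
\begin{equation}\label{R}
|R_\tau|\leq C\ \text{ in }\mathcal W_\tau,\qquad|R_\tau|\leq C\rho\ \text{ in }\{b>\tau\}.
\end{equation}
Let $z_\tau=\partial_\tau^2Z_\tau=G_1^-(F\partial_\tau^2U_\tau)$. For fixed $t$, the trace theorem bounds the $H^{-1}(M)$ norm of $FA\,\delta(a-\tau)$ by $C\norm{F(t,\cdot)}_{L^2(\{r=t-\tau\})}$. The term with $b$ is similar. So \eqref{weak} and the coarea formula give
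\begin{equation}\label{zb}
\norm{\partial^2_\tau Z}_{L^2(I\times Q_0)}\leq C\norm{F}_{L^2}.
\end{equation}
Integrating backward along $\tilde L$, and then along $L$, we find $\tilde\omega,\omega\in\mathcal D$ with
\[
2\tilde L\tilde\omega=F,\qquad2L\omega=F,\qquad\omega=\tilde\omega\ \text{ on }\R\times\partial M.
\]
Let $H$ be the Heaviside function. By \eqref{transp},
\[
P_1\bigl(A\omega H(a-\tau)\bigr)=FA\,\delta(a-\tau)+H(a-\tau)P_1(A\omega),
\]
and similarly with $b$. The difference $A\omega H(a-\tau)-\tilde A\tilde\omega H(b-\tau)$ vanishes on the boundary. By uniqueness for the backward problem, which may be applied after mollifying in $\tau$, we get
\[
z_\tau=w_\tau+A\omega H(a-\tau)-\tilde A\tilde\omega H(b-\tau)\quad\text{in }Q_0,
\]
where $w_\tau$ is in the energy class and $\Box w_\tau\in L^2$. Moreover, $w_\tau$ vanishes near $t=t_0+\eps$ and for $d(x,x_0)>3\eps$.

Put $z^0=w_\tau+A\omega$ and $z^+=z^0-\tilde A\tilde\omega$. Then $z^+$ vanishes on the boundary, and
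\[
P_1w_\tau=0\ \text{ in }\{a<\tau\},\qquad P_1z^0=FR_\tau\ \text{ in }\mathcal W_\tau,\qquad P_1z^+=FR_\tau\ \text{ in }\{b>\tau\}.
\]
We may compute with $w_\tau$ as if it were smooth. Indeed, approximate $\Box w_\tau$ in $L^2$ by test functions, solve the backward Dirichlet problem for $\Box$, and multiply by a fixed cutoff in $x$. This gives functions in $\mathcal D$, vanishing on the boundary, that converge to $w_\tau$ in the energy norm, with their images under $P_1$ converging in $L^2$. By Lemma \ref{future}, their traces on the two fronts converge in $L^2(\mu\,dV_g)$, together with their derivatives along $L$ and $\tilde L$ respectively. In particular, the functions
\[
\xi^-=2L(w_\tau/A)\ \text{ on }\{a=\tau\},\qquad\xi^+=2\tilde L(z^+/\tilde A)\ \text{ on }\{b=\tau\}
\]
are well defined. On these two fronts we have, respectively, $2L(z^0/A)=F+\xi^-$ and $2\tilde L(z^0/\tilde A)=F+\xi^+$.

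\emph{Step 2: the estimate for one delay.} Lemma \ref{future} for $z^+$, Lemma \ref{wedge} for $z^0$ and \eqref{R} give
\begin{gather*}
\int_{b=\tau}\mu|\xi^+|^2\leq C\int_{b>\tau}\mu\rho^2F^2,\\
\int_{a=\tau}\mu\rho A^2|F+\xi^-|^2\leq\int_{b=\tau}\mu\rho\tilde A^2|F+\xi^+|^2+C\int_{\mathcal W_\tau}\mu\rho F^2.
\end{gather*}
On the right of the second line we use $\tilde A^2\leq A^2+C\rho$ and $2\rho|F\xi^+|\leq\rho^2F^2+|\xi^+|^2$. On the left we use
\[
|F+\xi^-|^2\geq2\varphi(F+\xi^-)-\varphi^2=F^2-|F-\varphi|^2+2\varphi\xi^-.
\]
Let $\Phi=\mu\rho A\varphi$, which vanishes on the boundary. Green's formula in $\{a<\tau\}$, followed by an integration by parts along $L$ using \eqref{transp}, gives
\[
-\int_{a<\tau}z_\tau P_1\Phi=\int_{a=\tau}(\Phi Lw_\tau-w_\tau L\Phi)=\int_{a=\tau}A\Phi\,\xi^-=\int_{a=\tau}\mu\rho A^2\varphi\,\xi^-.
\]
Altogether we obtain
\begin{multline}\label{one}
\int_{a=\tau}\mu\rho A^2F^2-\int_{b=\tau}\mu\rho A^2F^2\leq C\left(\int_{b=\tau}\mu\rho^2F^2+\int_{\mathcal W_\tau}\mu\rho F^2+\int_{b>\tau}\mu\rho^2F^2\right)\\
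+C\int_{a=\tau}|F-\varphi|^2+2\int_{a<\tau}z_\tau P_1\Phi.
\end{multline}

\emph{Step 3: integration over the delay.} We multiply \eqref{one} by $e^{\sigma\tau}$, with $\sigma\geq1$, and integrate over $I$. The left-hand side becomes
\[
\mathcal I=\int_{Q_0}\mu\rho A^2\left(e^{\sigma a}-e^{\sigma b}\right)F^2.
\]
Since $a-b=\rho\geq0$, we have
\begin{equation}\label{exp}
\rho e^{\sigma b}\leq\int_b^ae^{\sigma\tau}d\tau=\frac{e^{\sigma a}-e^{\sigma b}}{\sigma},\qquad\int_{-\infty}^be^{\sigma\tau}d\tau\leq e^{\sigma b}.
\end{equation}
So the three terms in parentheses contribute at most $C\sigma^{-1}\mathcal I$, with $C$ independent of $\sigma$. We fix $\sigma$ large and absorb them. Using \eqref{exp} once more, we get
\begin{equation}\label{almost}
\int_{Q_0}\chi\rho^2F^2\leq C\norm{F-\varphi}_{L^2}^2+C\int_{Q_0}|P_1\Phi|\left|\int_a^{\tau_0}e^{\sigma\tau}\partial_\tau^2Z_\tau\,d\tau\right|.
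\end{equation}
Fix $(t,x)$. The function $Z_\tau(t,x)$ vanishes for $\tau\geq\tau_0/2$, because $FU_\tau=0$ for these $\tau$. Two integrations by parts and the one-dimensional Gagliardo--Nirenberg inequality bound the inner integral by
\[
C\sup_{a\leq\tau\leq\tau_0}\bigl(|Z_\tau|+|\partial_\tau Z_\tau|\bigr)\leq C\norm{Z}_{L^2(a,\tau_0)}^{1/4}\norm{\partial_\tau^2Z}^{3/4}_{L^2(a,\tau_0)}.
\]
Also, $P_1\Phi$ is supported in $\supp\chi$, and $\norm{P_1\Phi}_{L^2}\leq C\norm{\varphi}_{H^2}$. Estimate \eqref{loc} now follows from \eqref{almost}, \eqref{zb} and H\"older's inequality.

\emph{Step 4: interior points.} If $x_0\in\Mi$, then $\rho=1$ and $z_\tau=w_\tau+A\omega H(a-\tau)$. Lemma \ref{future} for $z^0$ gives
\[
\int_{a=\tau}\mu A^2|F+\xi^-|^2\leq C\int_{a>\tau}\mu F^2.
\]
We treat the left-hand side as in Step 2 and integrate against $e^{\sigma\tau}$. The right-hand side contributes at most $C\sigma^{-1}\int\mu A^2e^{\sigma a}F^2$ and is absorbed. This gives \eqref{almost}, and we conclude as before.
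\end{proof}

\section{Uniqueness and stability results}

We extend $q_2|_Q$ to an element of $\mathcal C_0^\infty(\R\times N)$ by a continuous extension operator. We set $q=q_2-q_1$ in $Q$ and $q=0$ elsewhere, and we extend $q_1|_Q$ by $q_2-q$. Let $K\subset\overline Q$ be the support of $q$. A point $p\in K$ is called \emph{maximal} if $K\cap J^+(p)=\{p\}$, and \emph{minimal} if $K\cap J^-(p)=\{p\}$. The causal future of any $p'\in K$ contains a maximal point, obtained by maximizing $t$ on $K\cap J^+(p')$.

Given $p$ and a family $U_\tau$ as in Proposition \ref{waves}, we put
\[
W_\tau=G_1^+(qU_\tau),\qquad\delta_p=\sup_{\tau\in I}\norm{(W_\tau,\partial_tW_\tau)(T)}_{L^2\times H^{-1}}.
\]
Suppose that $u_2$ solves \eqref{ibvp} with potential $q_2$ and that $qu_2=qU_\tau$. If $u_1$ is the solution with potential $q_1$ and the same inputs, then $P_1(u_1-u_2)=qu_2$, and so
\begin{equation}\label{diff}
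W_\tau=u_1-u_2\quad\text{in }Q.
\end{equation}
This is how the data control $\delta_p$.

For $0<\eps'\leq\eps/4$, let $\mathcal C=J^+(t_0-\eps',x_0)$. By smoothing the distance, choose $d_0\in\mathcal C^\infty(M)$ with $|\nabla d_0|\leq1$ and $|d_0-d(\cdot,x_0)|<\eps'/4$. Let $\chi_0\in\mathcal C^\infty(\R)$ be nondecreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Then
\[
\chi=\chi_0\bigl(t-t_0+\eps'/2-d_0(x)\bigr)
\]
satisfies \eqref{chi}, is supported in the interior of $\mathcal C$, and is positive at $p$.

\begin{lem}\label{link}
With this choice of $\chi$, every $F\in L^\infty(Q_1)$ satisfies
\begin{equation}\label{Z}
\norm{Z}_{L^2(\mathcal P)}\leq C\left(\delta_p+\norm{q-F}_{L^\infty(\mathcal C)}\right).
\end{equation}
Consequently, if $\delta_p=0$, then $p$ is not a maximal point of $K$.
\end{lem}

\begin{proof}
By \eqref{speed}, in the interior of $\mathcal C$ we have
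\[
Z_\tau=W_\tau-\bigl(W_\tau-G_1^-(qU_\tau)\bigr)-G_1^-\bigl(1_{\mathcal C}(q-F)U_\tau\bigr).
\]
The first term vanishes on $\mathcal P$, by property 2) of Proposition \ref{waves}. The second solves the homogeneous equation and has the Cauchy data of $W_\tau$ at $t=T$. Applying \eqref{weak} to the last two terms gives \eqref{Z}.

If $p$ is maximal, then $K\cap\mathcal C\subset Q_1$ for small $\eps'$, by compactness. Take $F=1_{Q_1}q$. If $\delta_p=0$, then $Z=0$ on $\mathcal P$. Letting $\varphi\to F$ in $L^2$ in \eqref{loc}, we find $q=0$ near $p$. This contradicts $p\in K$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
(i) Suppose that $K\neq\emptyset$, and let $p=(t_0,x_0)$ maximize $t$ on $K$. Then $p$ is maximal and $t_0>0$. Since $x_0$ is seen from $\Gamma$, case (b) of Proposition \ref{waves} applies. By \eqref{diff} with $u_2=U_\tau$, the equality $B_{q_1}=B_{q_2}$ gives $\delta_p=0$. This contradicts Lemma \ref{link}.

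(ii) We prove both estimates together. For the first, let $\delta=\norm{B_{q_1}-B_{q_2}}$. For the second, let $\delta=\norm{\mathcal B_{q_1}-\mathcal B_{q_2}}$ and $t_*=0$. Let $p\in[t_*,T]\times M$. If $t_0>0$, we use case (b) of Proposition \ref{waves}. If $t_0=0$, we use case (a), with a short line of sight and with $h_\tau$ supported in $\{t<0\}$, so that $U_\tau$ solves \eqref{ibvp} with $f=0$. In both cases \eqref{diff} gives $\delta_p\leq C\delta$.

Let $\mathcal N(s)=\norm{q}_{L^\infty(\{t>s\})}$. Take $\eps'=\eps/4$ and $F=\phi q$, where $\phi$ is a smooth cutoff with compact support in $Q_1$, equal to $1$ on $\mathcal C\cap\{t\leq t_0+\eps/2\}$. By \eqref{Z},
\[
\norm{Z}_{L^2(\mathcal P)}\leq C\delta',\qquad\delta'=\delta+\mathcal N(t_0+\eps/2).
\]
The function $F$ is smooth except for jumps at $t=0$ and $t=T$. Cutting it off within distance $s\in(0,1]$ of these times gives $\varphi$ with $\norm{F-\varphi}_{L^2}^2\leq Cs$ and $\norm\varphi_{H^2}\leq Cs^{-2}$. Optimizing \eqref{loc} in $s$, we find
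\[
\int\chi\rho^2F^2\leq C(\delta')^{1/12}.
\]
The functions $q$ are uniformly Lipschitz on $\overline Q$, and $\rho$ is either $1$ or a defining function of $\partial M$. Hence the last integral is at least $c|q(p')|^{n+5}$ for all $p'\in\overline Q$ in a fixed neighborhood $\mathcal O_p$ of $p$. We may assume that $\mathcal O_p\subset\{|t-t_0|<\eps/4\}$. With $\theta_0=1/(12(n+5))$ we obtain
\[
\norm{q}_{L^\infty(\mathcal O_p)}\leq C\bigl(\delta+\mathcal N(t_0+\eps/2)\bigr)^{\theta_0},
\]
uniformly for $q_1,q_2\in\mathcal M$.

Cover $[t_*,T]\times M$ by finitely many sets $\mathcal O_p$, and let $\eps_*$ be the smallest of the corresponding numbers $\eps/4$. If $\mathcal O_p$ meets $\{t>s\}$, then $t_0+\eps/2>s+\eps_*$. Therefore
\[
\mathcal N(s)\leq C\bigl(\delta+\mathcal N(s+\eps_*)\bigr)^{\theta_0},\qquad s\geq t_*.
\]
Since $\delta$ is bounded and $\mathcal N(s)=0$ for $s\geq T$, finitely many iterations give \eqref{stab}.\qed

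\subsection{Proof of Theorem \ref{t2}}
For $T<t<T'$, the function $u_1-u_2$ is a finite energy solution of $(\Box+q_0)u=0$ with zero Cauchy data on $(T,T')\times\Gamma'$. By the global form of Tataru's theorem (\cite{T}, \cite[Theorem 3.16]{KKL}), such a solution vanishes on
\[
\bigl\{(t,x):\ d(x,\Gamma')<\min(t-T,T'-t)\bigr\}.
\]
This set is a neighborhood of $\{(T+T')/2\}\times M$. Solving backward, we see that the Cauchy data of $u_1-u_2$ vanish at $t=T$. By density, $B_{q_1}(f,0)=B_{q_2}(f,0)$ for all $f\in L^2((0,T)\times\Gamma)$.

Suppose that $K$ meets $\{t>d(x,\Gamma)\}$. This set contains the causal future of each of its points, so it contains a maximal point $p$ of $K$. By Proposition \ref{ex}(i), there is a line of sight from $\Gamma$ to $x_0$ of length $\ell<t_0$. Case (b) of Proposition \ref{waves} then provides waves with $v_0=v_1=0$. Hence $\delta_p=0$, which contradicts Lemma \ref{link}.\qed

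\subsection{Proof of Theorem \ref{t3}}
Assume that $S_{q_1}=S_{q_2}$ and $K\neq\emptyset$. We claim that every maximal point $p=(t_0,x_0)$ satisfies
\begin{equation}\label{claim}
(t_0-d(x_0,y),y)\in J^+(K)\qquad\text{for all }y\in M.
\end{equation}
The set $J^+(K)$ is closed. So if \eqref{claim} fails, it fails for some $y\in\Mi\setminus\{x_0\}$, and it still fails when $y$ is moved slightly along a shortest path to $x_0$. By Lemma \ref{short} in the appendix, the rest of this path is a line of sight. We apply case (a) of Proposition \ref{waves} with $\supp h_\tau$ disjoint from $J^+(K)$. Then $G_2^-h_\tau$ vanishes near $K$. The function
\[
u_2=G_2^+h_\tau-G_2^-h_\tau
\]
solves \eqref{ibvp} with $f=0$, and $qu_2=qU_\tau$. By \eqref{diff} we get $\delta_p=0$, which contradicts Lemma \ref{link}. This proves \eqref{claim}.

The maps $S_{q_j}$ are invertible on $H^1_0(M)\times L^2(M)$, so the hypothesis is invariant under $t\mapsto T-t$. Thus every minimal point $(t_0,x_0)$ satisfies
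\begin{equation}\label{claim2}
(t_0+d(x_0,y),y)\in J^-(K)\qquad\text{for all }y\in M.
\end{equation}

Choose $y_\pm\in M$ with $d(y_+,y_-)=\diam M$. Let $(t_+,x_+)$ maximize $t-d(x,y_+)$ on $K$, and let $(t_-,x_-)$ minimize $t+d(x,y_-)$ on $K$. Both functions are nondecreasing for the causal order. We may therefore take the first point maximal and the second minimal. Applying \eqref{claim} with $y=y_-$ and \eqref{claim2} with $y=y_+$, we find
\[
t_+-d(x_+,y_-)\geq t_-+d(x_-,y_-),\qquad t_-+d(x_-,y_+)\leq t_+-d(x_+,y_+).
\]
By the triangle inequality, these two estimates give $2(t_+-t_-)\geq2d(y_+,y_-)$. Hence $T\geq\diam M$, and the uniqueness statement follows.

On $\mathbb S^3$, and on its hemisphere with the Dirichlet condition, the diameter is $\pi$ and the eigenvalues of $-\Delta_g+1$ are squares of positive integers. On each eigenspace, the evolution for $\Box+1$ over a time $\pi$ is therefore $\pm\mathrm{Id}$. Let $T>\pi$ and $0\neq\vartheta\in\mathcal C_0^\infty(0,T-\pi)$, and set
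\[
q_1=1+\vartheta(t),\qquad q_2=1+\vartheta(t-\pi).
\]
On each eigenspace, $S_{q_1}$ and $S_{q_2}$ are the products, in the two possible orders, of $\pm\mathrm{Id}$ and the evolution for $\Box+1+\vartheta$ over $(0,T-\pi)$. So $S_{q_1}=S_{q_2}$, although $q_1\neq q_2$.\qed

\section*{Appendix}

\begin{lem}\label{short}
Assume that $\partial M$ is empty or has nonnegative second fundamental form. A shortest path that meets $\Mi$ is a geodesic, and it meets $\partial M$ at most at its endpoints, transversally. Each of its proper subarcs is a line of sight. If $\partial M$ is strictly convex, every nonconstant shortest path meets $\Mi$.
\end{lem}

\begin{proof}
Shortest paths are $\mathcal C^1$ by \cite{AA}, and they are geodesics in $\Mi$. Let $\varrho(s)\geq0$ be the distance to $\partial M$ along a geodesic near the boundary. Convexity gives $\varrho''\leq C(\varrho+|\varrho'|)$. If $\varrho(0)=\varrho'(0)=0$, Gronwall's lemma for $\varrho+(\varrho')_+$ shows that $\varrho$ vanishes identically. So a geodesic coming from the interior can only reach $\partial M$ transversally, and a $\mathcal C^1$ path in $M$ must end there.

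The usual corner-cutting and second variation arguments show that a proper subarc is the only shortest path between its endpoints and has no pair of conjugate points. Finally, a curve in a strictly convex boundary is shortened by pushing it inward.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
(i) Fix $x\in M$. The restriction of $d(x,\cdot)$ to $\partial M$ is Lipschitz, hence differentiable at almost every $y\neq x$. At such a point, its gradient is the tangential part of the final velocity of any shortest path from $x$ to $y$. By Lemma \ref{short} this velocity points outward. It is thus determined, and the shortest path is unique.

Next, consider the unit vectors at $x$ whose geodesics run in $\Mi$ until they hit $\partial M$ transversally. They form an open set, on which the exit point is a smooth function with values in $\partial M$. Its critical points are the directions for which the exit point is conjugate to $x$. By Sard's theorem, almost every $y$ is not conjugate to $x$ along the shortest path. The index form of that path is then nonnegative and nondegenerate, so the path has no pair of conjugate points. Hence it is a line of sight.

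(ii) By convexity, an interior point is seen from every boundary point. A point $x\in\partial M$ is seen from every $y\in\partial M$ outside the tangent hyperplane at $x$.

(iii) Let $x\in M$. By Sard's theorem, the map $y\mapsto(y-x)/|y-x|$ from $\partial M\setminus\{x\}$ to $\mathbb S^{n-1}$ has a regular value, which we can take pointing strictly inward if $x\in\partial M$. The first boundary point on the open ray from $x$ in this direction sees $x$. By transversality, the set of points seen from a given boundary point is open in $M$. We conclude by compactness of $M$.
\end{proof}

\end{document}
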